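\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{introcor}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tS}{\widetilde{\mathcal{S}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\del}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-trivial moduli space operations in every genus]
{Moduli space actions on the Hochschild co-chains of a Frobenius algebra:
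non-trivial operations in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The homology of the moduli space of genus $g$ surfaces with parametrized
boundary acts on the Hochschild cohomology of a Frobenius algebra. We prove
that this action is non-trivial in every genus and over every field, already
for $k[x]/(x^2)$. For this algebra, in any grading, and for $g\geq1$, the
homological degrees in which the action is non-trivial are exactly those
$\geq 2g+1$. For an arbitrary Frobenius algebra without semisimple factors the
action vanishes up to degree $2g-2$, and up to degree $2g$ if the Cardy map is
zero. As an application we obtain non-trivial rational string operations on
the loop homology of spheres which come from the uncompactified moduli spaces
of all genera.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is about the operations which moduli spaces of curves induce on the
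Hochschild cohomology of a Frobenius algebra $A$. Kaufmann \cite{K1,K2}
attached correlators on the Hochschild co-chains to arc graphs on surfaces.
From them he obtained an action of a cell model of moduli space and, for
commutative $A$, a dg-action of a PROP of Sullivan diagrams. Tradler and
Zeinalian \cite{TZ} gave the action of Sullivan diagrams without commutativity.
Costello \cite{Cos} and Kontsevich--Soibelman \cite{KS} constructed a dg-action
of the chains on moduli space, and Wahl and Westerland \cite{WW} showed that it
is defined over $\Z$ and factors through Sullivan diagrams when the algebra is
strict. Write $\M_{g,p+1}$ for the moduli space of surfaces of genus $g$ with
$p+1$ parametrized boundary components or, up to homotopy, with $p+1$ marked
points and tangent vectors. The outcome is a family of operations
\[
H_n(\M_{g,p+1})\otimes HH^*(A,A)^{\otimes p}\longrightarrow HH^*(A,A)
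\]
which are computed by Kaufmann's correlators. Later work has characterized or
enlarged the PROPs which act \cite{W,Kl}, and has produced geometric analogues
on loop spaces \cite{Go,Bi}.

These are existence theorems. In genus zero the operations form the BV
structure, but in positive genus the known results about their values are
vanishing results. Classes in the image of genus stabilization act by zero in
string topology \cite{T}, and there is an algebraic counterpart in \cite{WW}.
By homological stability this covers the degrees up to about $2g/3$. Wahl
\cite{W} found cycles of Sullivan diagrams of arbitrarily high genus which act
non-trivially, but these belong to a compactification and are not known to come
from moduli space. Boes and Egas Santander \cite{BE} expect the map to this
compactification to be non-trivial in homology, and they verify this in a
variant with two unlabelled punctures. To our knowledge no class with $g,n>0$
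was known to give a non-zero operation above.

We strengthen the existence theorems by showing that the action is non-trivial
in every genus, and by locating the degree in which it starts. A separable
algebra has no higher Hochschild cohomology, so that classes of positive degree
cannot act on it. We therefore consider algebras without semisimple factors,
which we call \emph{singular}. The basic examples are the algebras
$A_d=k[x]/(x^2)$ with $\deg x=d\geq0$. Thus $A_0$ is the algebra of dual
numbers, and $A_d=H^*(S^d;k)$ for $d>0$.

\begin{introthm}\label{thmA}
For every $g\geq0$ there is a class $\zeta_g\in H_{2g+1}(\M_{g,2g+3};\Z)$ which
acts on the Hochschild cohomology of every singular Frobenius algebra by
\[
\zeta_g(f_0,f_0',\dots,f_g,f_g')
=\sum_{j=0}^g\pm\{f_j,f_j'\}\prod_{i\neq j}\la f_i,f_i'\ra .
\]
Here $\{\,,\}$ is the Gerstenhaber bracket and $\la\,,\ra$ is the operation of
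Definition \ref{bracketdef}, which lowers the Hochschild degree by two. The
class $\zeta_g$ acts non-trivially for $A_d$, for every $d$ and over every
field.
\end{introthm}

In the other direction, we raise the slope of the vanishing range from $2/3$ to
$2$. By Theorem \ref{thmA} this slope is optimal. Let $\tau:A\to A$ be the
Cardy map, defined in \S\ref{corsec}. For commutative $A$ it is multiplication
by the Euler element.

\begin{introthm}\label{thmB}
Let $A$ be a singular Frobenius algebra and let $g\geq1$. Then
$H_n(\M_{g,p+1};k)$ acts by zero on $HH^*(A,A)$, for all $p$, in each of the
following cases:
\begin{itemize}
\item[i)] $n\leq 2g-2$;
\item[ii)] $n\leq 2g$ and $\tau=0$;
\item[iii)] $n\leq 2g-1$, $A$ is local and $\operatorname{char}k\neq2$;
\item[iv)] $n\leq 2g$ and $A=A_d$.
\end{itemize}
The same holds for all homology classes of Sullivan diagrams of genus $g$ and
degree $n$ with one output.
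\end{introthm}

The bound in ii) is optimal, because $\tau=0$ for $A_1$. For the algebras $A_d$
we obtain the whole range.

\begin{introthm}\label{thmC}
Let $k$ be any field, $d\geq0$ and $g\geq1$. There are a $p$ and a class in
$H_n(\M_{g,p+1};k)$ which acts non-trivially on $HH^*(A_d,A_d)$ if and only if
$n\geq 2g+1$.
\end{introthm}

These results apply to the rational string operations of \cite{WW}, which are
defined by means of a Poincar\'e duality model of the manifold.

\begin{introcor}
The class $\zeta_g$ has infinite order in the homology of the harmonic
compactification of $\M_{g,2g+3}$. For $g\geq1$ and a closed simply connected
manifold $M$ of positive dimension, the string operations on $H_*(LM;\Q)$
parametrized by $H_n(\M_{g,p+1};\Q)$ vanish for $n\leq2g-1$, and also for
$n=2g$ if $\chi(M)=0$. For $M=S^d$ with $d\geq 2$ there is a non-zero one
exactly when $n\geq 2g+1$.
\end{introcor}

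One would like to have the threshold $2g+1$ for every singular algebra. We do
not prove this: the degrees $2g-1$ and $2g$ remain undecided in the cases not
listed in Theorem \ref{thmB}.

The construction of $\zeta_g$ starts from the fact that the cycle which gives
the Gerstenhaber bracket becomes a boundary after a handle is added. A handle
acts by zero, so the bounding chain is itself an operation, namely
$\la\,,\ra$. We then multiply $g+1$ copies of this null-homology. The
obstruction to doing so is a braid of two handles, and it disappears because it
is divisible by a handle. This divisibility, and the use of the cone of
multiplication by a handle, are familiar from the work of Galatius, Kupers and
Randal-Williams \cite{GKRW}. For the vanishing theorem we map Sullivan diagrams
to acyclic complexes and count dimensions. The first of these complexes is
contracted in the same way as the surjection operad \cite{MS}. The second is
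modelled on Lee's deformation of Khovanov homology \cite{Lee}.

In \S1 we recall the operads and their correlators. In \S2 we define the genus
one bracket and lift it to moduli space. The classes $\zeta_g$ are constructed
and evaluated in \S3. The vanishing theorem and the application to loop spaces
are proved in \S4, and \S5 lists what remains open.

\section*{Conventions}

The field $k$ has any characteristic. A Frobenius algebra is a
finite-dimensional unital associative dg-algebra $A$ with a trace
$\int:A\to k$ of degree $-d$ which vanishes on boundaries, and for which
$\int ab$ is graded symmetric and non-degenerate. The grading and the
differential may be trivial. The trace of $A_d$ is given by $\int1=0$ and
$\int x=1$.

Let $J$ be the radical of the underlying graded algebra. Its orthogonal
complement $J^\perp$ is the annihilator of $J$. The algebra is \emph{singular}
if $J^\perp\subset J$. It is \emph{local} if $A/J=k$ and $J\neq0$; it is then
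singular, and we write $\eps:A\to k$ for the projection. Hochschild co-chains
$C^*(A,A)$ are always normalized, and $\delta$ is their differential.

\section{Arc graphs and their correlators}

\subsection{Brief review}\label{reviewsec}
We need the part of the PROP of Sullivan diagrams which has one output. It is
described by arc graphs in \cite{K1,K2} and by black and white graphs in
\cite[\S2.10]{WW}, where the two descriptions are compared. With one output, an
arc graph can be written as a word.

\begin{df}
Let $p\geq1$ and $m_1,\dots,m_p\geq0$. A \emph{word} of degree $n=\sum m_i$ is
a linear order on the symbols $i_a$, where $1\leq i\leq p$ and
$0\leq a\leq m_i$.
\end{df}

We regard $i_a$ as an arc from a vertex $i$, called an input, to a vertex $0$,
called the output. The arcs at the input $i$ are ordered by $a$, and the arcs
at the output are ordered by the word. At each vertex an arc and its successor
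form an \emph{inner angle}, while the last arc followed by the first forms the
\emph{outer angle}. Every arc has a left and a right side, and the angle formed
by an arc and its successor joins the right side of the former to the left side
of the latter. The resulting cycles are the \emph{faces}. In this way a word is
a connected ribbon graph with $p+1$ vertices and $n+p$ edges. If $\gamma$ is
its genus, then
\begin{equation}\label{faces}
\#\{\text{faces}\}=n+1-2\gamma .
\end{equation}

\begin{df}
A \emph{diagram} is a word together with a partition of its faces into
\emph{regions} and a genus for each region. We view a region $R$ as a connected
oriented surface bounded by its faces. The genus $g$ of the diagram is that of
the closed surface obtained by attaching the regions to the ribbon graph.
\end{df}

Computing the Euler characteristic of this surface gives
\begin{equation}\label{euler}
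\sum_R\chi(R)=n+1-2g .
\end{equation}
In particular $\gamma\leq g$, with equality exactly when all regions are discs.

If $m_i\geq1$, let $d_{i,a}$ delete the arc $i_a$ and glue along it the regions
on its two sides, which may coincide. Put
\begin{equation}\label{diff}
\del=\sum_{i:\,m_i\geq1}\ \sum_{a=0}^{m_i}(-1)^{m_1+\dots+m_{i-1}+a}\,d_{i,a}.
\end{equation}
Let $\tS_g(p)$ be the resulting complex, freely generated by the diagrams of
genus $g$. The diagrams form a $p$-fold simplicial set, whose degeneracies
double an arc and fill the new face with a disc. The quotient $\cS_g(p)$ by the
degenerate diagrams therefore has the same homology as $\tS_g(p)$. We let
$\cS_g(0)$ be $\Z$ in degree zero.

The complexes $\cS_g(p)$ form a dg-operad $\cS$. We use the generator $h$ of
$\cS_1(0)$ and the genus zero diagrams
\[
\mu=1_0\,2_0,\qquad \beta=1_0\,2_0\,1_1 .
\]
The product $\mu$ is associative and is written by juxtaposition. The diagram
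$Dh$ is obtained from $D$ by adding a handle to the region which contains the
outer angle of the output. We also have the brace relations
\begin{equation}\label{brace}
\begin{gathered}
\del\beta=\mu(2,1)-\mu(1,2),\\
\beta(\mu(1,2),3)=\mu(\beta(1,3),2)+\mu(1,\beta(2,3)).
\end{gathered}
\end{equation}

\subsection{The moduli space operad}\label{modsec}
Let $\cO_g(p)$ be the complex of connected black and white graphs of genus $g$
with $p$ white vertices, one labelled leaf and one boundary cycle. We use the
following facts from \cite[\S\S2.6, 2.8, 2.10, 6.1, 6.5]{WW} and \cite{E}.

\begin{itemize}
\item[(O1)] The $\cO_g(p)$ form a dg-operad $\cO$ of non-negatively graded
complexes of free $\Z[\mathbb S_p]$-modules. One has
$H_*(\cO_g(p))=H_*(\M_{g,p+1};\Z)$, and composition induces the gluing of
surfaces.
\item[(O2)] Filtering $\cO_g(p)$ by the degree of the white vertices gives a
spectral sequence with
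\[
E^1_{n,r}=\bigoplus_D H_r(\Gamma_D;\Z).
\]
Here $D$ runs through the non-degenerate diagrams of genus $g$ and degree $n$,
and $\Gamma_D$ is the product of the mapping class groups of the regions of
$D$ relative to their boundaries. The differential $d^1$ is induced by
\eqref{diff}. The projection onto the row $r=0$ is a surjection of operads
$\pi:\cO\to\cS$.
\end{itemize}

In genus zero all regions are discs. Hence $\pi$ restricts to a
quasi-isomorphism $\cO_0\to\cS_0$ of the genus zero suboperads, from which we
omit arity zero.

\subsection{Correlators}\label{corsec}
Let $\sum e_j\otimes e^j$ be the Casimir element of $A$. The Cardy map and the
handle element are
\[
\tau(a)=\sum\pm e_j\,a\,e^j,\qquad h_A=\sum\pm\tau(e_j)\,e^j,
\]
with Koszul signs. Up to sign, $\int a\,\tau(b)$ is the supertrace of
$z\mapsto azb$.

The operad $\cS$ acts on $C^*(A,A)$ by chain maps \cite{TZ,K2},
\cite[\S6.5]{WW}. We write $Y$ for this action. The action of moduli space is
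$Y\circ\pi$. For a diagram $D$, the number
$\int a_0\,Y(D)(f_1,\dots,f_p)(a_1,\dots,a_N)$ is obtained as follows.
\begin{enumerate}
\item Cut $a_1,\dots,a_N$ into consecutive, possibly empty blocks
$w_{i_a}$, one for each arc, in the order of the word.
\item At the input $i$, with $m=m_i$, put
$f_i(w_{i_0},e_{j_1},w_{i_1},\dots,e_{j_m},w_{i_m})$ into the outer angle and
$e^{j_1},\dots,e^{j_m}$ into the inner angles. At the output put $a_0$ into the
outer angle and $1$ into the inner angles.
\item Multiply the entries along each face. A region of genus $\gamma_R$ whose
faces carry the products $z_1,\dots,z_r$ has the weight
\begin{equation}\label{weight}
\int z_1\,\tau(z_2)\cdots\tau(z_r)\,h_A^{\gamma_R}.
\end{equation}
\item Multiply the weights of the regions, and sum with signs over all cuts and
all indices.
\end{enumerate}
For commutative $A$ the weight \eqref{weight} is the one in \cite{K2}.
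Degenerate diagrams act by zero, so $Y$ is also defined on $\tS$. The diagram
$\mu$ acts as the cup product, $\beta$ as Gerstenhaber's circle product, and
$h$ as $h_A\in C^0(A,A)$.

We need the signs only when $A$ is concentrated in even degrees. Up to a factor
depending only on $D$ and on the numbers of arguments of the $f_i$, the sign of
a term is then the sign of the permutation which takes the list
\begin{equation}\label{sign}
(\text{all the }e_j\text{ in the order of the inputs},\ a_1,\dots,a_N)
\end{equation}
to the list of the arguments of $f_1,\dots,f_p$. In general the action is
twisted by the $d$-th power of a determinant line \cite[\S6.3]{WW}. With one
output, and with the dual of the Hochschild chains identified with $C^*(A,A)$,
this line is the determinant of the first homology of the closed surface. It is
trivialized by the intersection form, and only a shift of degree by $2gd$
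remains.

\begin{lem}\label{regions}
If $A$ is singular, then $h_A=0$, and $Y(D)=0$ unless every region of $D$ is a
disc or an annulus. If $A$ is local and $\chi\in k$ is its superdimension, then
$\int a\,\tau(b)=\pm\chi\,\eps(a)\eps(b)$, with the sign $+$ for even $d$.
\end{lem}

\begin{proof}
The map $z\mapsto azb$ is nilpotent if $a$ or $b$ lies in $J$. Hence
$\tau(J)=0$ and $\tau(A)\subset J^\perp$, and the last statement follows. Since
$J^\perp\subset J$, we have $J^\perp J^\perp=0$, so that $\tau(a)\tau(b)=0$.
Choose the basis $e_j$ so that it extends a basis of $J$. If $e_j\in J$, then
$\tau(e_j)=0$. Otherwise both $\tau(e_j)$ and $e^j$ lie in $J^\perp$. Thus
$h_A=0$, and \eqref{weight} vanishes if $r\geq3$ or $\gamma_R\geq1$.
\end{proof}

\section{A bracket of genus one}

\subsection{The bracket}
Put $\beta'=2_0\,1_0\,2_1$. Then $\bar G=\beta+\beta'$ is a cycle in
$\cS_0(2)$, and it acts as the Gerstenhaber bracket up to sign. Consider the
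following diagrams of genus one and degree two:
\[
X=1_0\,2_0\,1_1\,2_1,\qquad U=2_0\,1_0\,2_1\,2_2,\qquad
V=1_0\,1_1\,2_0\,1_2 .
\]
The word $X$ has one face, which we fill with a disc. Each of $U$ and $V$ has
three faces. We fill the face which contains the univalent input with a disc,
and we join the other two by an annulus. Let $\bar c=X+U+V$.

\begin{lem}\label{cbar}
One has $\del\bar c=\bar Gh$.
\end{lem}

\begin{proof}
Put $\alpha=1_0\,1_1\,2_0$ and $\alpha'=1_0\,2_0\,2_1$. Each of the words
$\alpha,\alpha',\beta,\beta'$ has two faces. Write square brackets for the
diagram in which these are joined by an annulus. Deleting the arcs in the order
of \eqref{diff} gives
\begin{align*}
\del X&=[\beta']-[\alpha']-[\alpha]+[\beta],\\
\del U&=[\alpha']-[\beta']+\beta'h,\\
\del V&=\beta h-[\beta]+[\alpha].
\end{align*}
The terms with $h$ come from the arc along which the two ends of the annulus
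meet. Now add the three lines.
\end{proof}

\begin{df}\label{bracketdef}
For a singular algebra put $\la f,f'\ra=Y(\bar c)(f,f')$.
\end{df}

This is a chain map, by Lemma \ref{cbar} and because $h_A=0$. Reading along the
face of $X$ gives
\begin{equation}\label{Xformula}
Y(X)(f,f')(a_1,\dots,a_N)=
\sum\pm f(w_0,e_j,w_2)\,e^l\,e^j\,f'(w_1,e_l,w_3),
\end{equation}
where the sum is over $j$, $l$ and the cuts
$(a_1,\dots,a_N)=(w_0,w_1,w_2,w_3)$. In $Y(U)$ and $Y(V)$ the disc inserts a
value of one co-chain as an argument of the other. Since co-chains are
normalized, we obtain
\begin{equation}\label{onlyX}
\la f,f'\ra=Y(X)(f,f')\quad\text{if $f$ and $f'$ take values in }k\cdot1 .
\end{equation}

\subsection{A strict model}
Associativity and the relations \eqref{brace} hold in $\cO$ only up to
homotopy. The usual bar construction (see \cite{KM}) makes them strict.

\begin{lem}\label{strict}
There are a left $\cS_0$-module $\cN=\{\cN_g(p)\}$, a quasi-isomorphism of
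complexes $j:\cO\to\cN$, and a map of left $\cS_0$-modules $\pi':\cN\to\cS$
with $\pi'j=\pi$. On homology, $j$ is compatible with the product.
\end{lem}

\begin{proof}
Let $\cN$ be the two-sided bar construction $B(\cS_0,\cO_0,\cO)$, and let
$\pi'$ be induced by $\pi$ and the composition in $\cS$. There are maps of left
$\cO_0$-modules
\[
\cO\longleftarrow B(\cO_0,\cO_0,\cO)\longrightarrow\cN .
\]
The first is a homotopy equivalence of complexes, with a section given by the
operadic unit. Each $\cO_0(r)\to\cS_0(r)$ is a quasi-isomorphism of
non-negatively graded complexes of free $\Z[\mathbb S_r]$-modules, and hence an
equivariant homotopy equivalence. So the second map is a quasi-isomorphism in
each simplicial degree, and therefore on the total complexes. Let $j$ be its
composite with the section.
\end{proof}

We identify $H_*(\cN_g(p))$ with $H_*(\M_{g,p+1};\Z)$ by $j$, and we write
$Y(a)$ for $Y(\pi'a)$. Choose a cycle $G\in\cN_0(2)$ over $\bar G$. Choose also
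an element of degree zero in $\cN_1(0)$ over $h$, and denote it by $h$ again.

\subsection{Lifting the bracket}
We use two standard facts \cite{FM}. First, $H_1(\M_{1,1};\Z)$ is infinite
cyclic, generated by a Dehn twist about a non-separating curve. Second, such a
twist also generates $H_1(\M_{2,1};\Z)$.

\begin{lem}\label{lift}
There is a chain $c\in\cN_1(2)$ with $\del c=Gh$ and $\pi'c=\bar c$.
\end{lem}

\begin{proof}
Let $I$ be the kernel of $\pi':\cN_1(2)\to\cS_1(2)$. By the five lemma it is
quasi-isomorphic to the kernel of $\pi$. By (O2) the group $H_1(I)$ is
therefore the cokernel of $d^1:E^1_{1,1}\to E^1_{0,1}$.

There are two diagrams of degree zero, with words $1_0\,2_0$ and $2_0\,1_0$.
Each has a single region, a torus with one hole. So $E^1_{0,1}$ is generated by
two non-separating twists. The diagram $\beta h$ contains such a torus too, and
$d^1$ of its twist is the difference of the two generators. Hence $H_1(I)$ is
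generated by one non-separating twist. It follows that the composite
\[
H_1(I)\longrightarrow H_1(\M_{1,3};\Z)\longrightarrow H_1(\M_{1,1};\Z)
\]
is injective, where the second map caps both inputs with discs.

Choose any lift $c_1$ of $\bar c$. By Lemma \ref{cbar}, $Gh-\del c_1$ is a
cycle in $I$. Its image in $H_1(\M_{1,3};\Z)$ is the class of $Gh$. Capping
sends this class to zero, because it sends $G$ into $H_1(\M_{0,1};\Z)=0$. Thus
$Gh-\del c_1=\del c_2$ with $c_2\in I$, and we take $c=c_1+c_2$.
\end{proof}

\section{Classes in every genus}

\subsection{Multiplying null-homologies}
The direct sum of all $\cN_g(p)$ is an associative dg-algebra under $\mu$. The
inputs of a product are numbered from left to right. Put
$\theta(a)=\beta(a,h)$. This operator raises the degree and the genus by one,
and \eqref{brace} gives
\begin{equation}\label{theta}
\del\theta(a)+\theta(\del a)=ha-ah,\qquad
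\theta(ab)=\theta(a)b+(-1)^{|a|}a\,\theta(b).
\end{equation}
In particular $\theta(h)$ is a cycle of degree one in $\cN_2(0)$.
Multiplication by $h$ maps $H_1(\M_{1,1};\Z)$ onto $H_1(\M_{2,1};\Z)$. So there
are a cycle $\sigma\in\cN_1(0)$ of degree one and a chain $\rho\in\cN_2(0)$ of
degree two with
\begin{equation}\label{rho}
\theta(h)=\sigma h+\del\rho .
\end{equation}

Call $(b,F)$ a \emph{bounding pair} if $b$ has even degree, $F$ is a cycle of
odd degree and $\del b=Fh$.

\begin{lem}\label{product}
If $(b,F)$ and $(b',F')$ are bounding pairs, then so is $(b'',F'')$, where
\begin{align*}
b''&=bb'+F\,\theta(b')+FF'\rho,\\
F''&=bF'+Fb'+F\,\theta(F')-FF'\sigma .
\end{align*}
For a singular algebra one has $Y(b'')=Y(bb')$ and $Y(F'')=Y(bF'+Fb')$.
\end{lem}

\begin{proof}
By \eqref{theta},
\[
\del F''=FhF'-FF'h-F(hF'-F'h)=0 .
\]
By \eqref{theta} and \eqref{rho},
\begin{align*}
\del(bb')&=Fhb'+bF'h,\\
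\del(F\,\theta(b'))&=-Fhb'+Fb'h+F\,\theta(F')h-FF'\theta(h),\\
\del(FF'\rho)&=FF'\theta(h)-FF'\sigma h .
\end{align*}
The sum of these three lines is $F''h$.

For a singular algebra $Y(h)=0$, and hence $Y(\theta(a))=0$ for all $a$.
Moreover $\pi'\sigma=0$ and $\pi'\rho=0$, since $\cS$ has no elements of
positive degree in arity zero. This proves the last statement.
\end{proof}

Let $(c_0,G_0)=(c,G)$ be the bounding pair of Lemma \ref{lift}. Define
$(c_g,G_g)$ inductively by applying Lemma \ref{product} to $(c_{g-1},G_{g-1})$
and $(c,G)$. Then $G_g$ is a cycle of degree $2g+1$ in $\cN_g(2g+2)$.

\begin{df}
Let $\zeta_g\in H_{2g+1}(\M_{g,2g+3};\Z)$ be the class of $G_g$.
\end{df}

For a singular algebra, induction gives
\begin{equation}\label{zeta}
Y(c_g)=Y(c^{g+1}),\qquad Y(G_g)=\sum_{j=0}^g Y(c^j\,G\,c^{g-j}).
\end{equation}
The second equation is the formula of Theorem \ref{thmA}.

\subsection{The algebras $A_d$}\label{Adsec}
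Let $u^N$ be the co-chain with $N$ arguments and $u^N(x,\dots,x)=1$. Then $u^N$
and $xu^N$ form a basis of $C^N(A_d,A_d)$, and $u^Nu^{N'}=\pm u^{N+N'}$.

If $d$ is odd or $\operatorname{char}k=2$, the differential vanishes. Also
$\chi=0$, so that $\tau=0$ by Lemma \ref{regions}. In the remaining case
\begin{equation}\label{delta}
\delta(au^N)=(1-(-1)^N)\,xa\,u^{N+1}.
\end{equation}
Then $HH^*(A_d,A_d)$ has a basis represented by the co-cycles
\begin{equation}\label{basis}
x,\qquad u^{2j},\qquad xu^{2j+1}\qquad(j\geq0).
\end{equation}
We write $u=u^1$, $v=u^2$ and $E=xu$.

\begin{prop}\label{values}
If $d$ is odd or $\operatorname{char}k=2$, then
\[
\zeta_g(u,x,u,u,\dots,u,u)=\pm1 .
\]
Otherwise
\[
\zeta_g(E,v,v,v,\dots,v,v)=\pm2^{g+1}u^{2g+2}.
\]
In both cases the value is non-zero in $HH^*(A_d,A_d)$.
\end{prop}

\begin{proof}
The co-chains $u$ and $v$ take values in $k\cdot1$. Hence $\{u,u\}=0$ and
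$\{v,v\}=0$, and only the term $j=0$ of \eqref{zeta} survives. By
\eqref{onlyX} we may compute $\la u,u\ra$ and $\la v,v\ra$ from
\eqref{Xformula}. There only $e_j=e_l=x$ contributes, with $e^j,e^l=\pm1$.

In the first case $\{u,x\}=\pm u(x)=\pm1$. In $\la u,u\ra$ all blocks are
empty, so there is one term and $\la u,u\ra=\pm1$.

In the second case $E\circ v=0$ and $v\circ E=\pm2v$, so that
$\{E,v\}=\pm2v$. To compute $\la v,v\ra(x,x)$, let $l_r$ be the length of the
block $w_r$. We need $l_0+l_2=l_1+l_3=1$, which leaves four terms. By
\eqref{sign}, the sign of a term is that of the permutation
\[
(e_j,e_l,w_0,w_1,w_2,w_3)\longmapsto(w_0,e_j,w_2,w_1,e_l,w_3),
\]
namely $(-1)^{l_1+l_2+l_1l_2}$. The four signs add up to $1-1-1-1=-2$. Hence
$\la v,v\ra=\pm2v$, and the formula follows. The value is non-zero by
\eqref{basis}.
\end{proof}

This completes the proof of Theorem \ref{thmA}. For $n\geq2g+1$, the cycle
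$G_g\,G^{\,n-2g-1}$ has genus $g$ and degree $n$. Evaluate the additional
factors on $(u,x)$ in the first case and on $(E,v)$ in the second. The result is
$\pm1$, respectively $\pm2^{n-g}u^{2n-2g}$, and so it is non-zero. This is the
existence statement of Theorem \ref{thmC}.

\section{Vanishing in low degrees}

In this section $A$ is singular, $g\geq1$, and all complexes have coefficients
in $k$. Since moduli space acts through $\pi$, it suffices to prove Theorem
\ref{thmB} for the cycles of $\tS_g(p)$. We may assume $p\geq1$, because
$\cS_g(0)$ acts through $h_A^g=0$.

\subsection{Counting regions}
By Lemma \ref{regions}, a diagram with $Y(D)\neq0$ has $\chi(R)\geq0$ for all
its regions. Then $n\geq2g-1$ by \eqref{euler}. This proves Theorem
\ref{thmB} i).

If $\tau=0$, annuli have weight zero as well. So a diagram with $Y(D)\neq0$ has
only discs as regions, and $n\geq2g$. For ii) it remains to treat $n=2g$.

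\subsection{Forgetting the regions}
Let $\cR(p)$ be the complex spanned by all words, with the differential
\eqref{diff}. Forgetting the regions is a chain map $\tS_g(p)\to\cR(p)$.

\begin{lem}\label{Racyclic}
The complex $\cR(p)$ has no homology in positive degrees.
\end{lem}

\begin{proof}
Let $s$ add an arc which is the first one both at the input $1$ and at the
output. Then $\del s+s\del=\mathrm{id}-r$. Here $r$ is zero on the words with
$m_1\geq1$, and on the other words it moves the only arc of the input $1$ to
the front. The image of $r$ lies in a subcomplex isomorphic to $\cR(p-1)$,
where $\cR(0)=k$. The claim follows by induction on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} ii)]
Let $\cR_{\leq g}\subset\cR(p)$ be spanned by the words of genus at most $g$.
It is a subcomplex, since deleting an arc does not raise the genus. Let
$\tS^\circ\subset\tS_g(p)$ be the subcomplex spanned by the diagrams with a
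region which is not a disc. By the remark after \eqref{euler}, forgetting the
regions induces an isomorphism
\[
\tS_g(p)/\tS^\circ\cong\cR_{\leq g}/\cR_{\leq g-1}.
\]

Let $z\in\tS_g(p)$ be a cycle of degree $2g$. By Lemma \ref{Racyclic} its image
in $\cR(p)$ is the boundary of a chain of degree $2g+1$. By \eqref{faces} every
word of this degree has genus at most $g$. So the image of $z$ bounds in
$\cR_{\leq g}$, and hence $z$ bounds modulo $\tS^\circ$. Since $\tau=0$, the
map $Y$ vanishes on $\tS^\circ$. Thus $Y(z)$ is null-homotopic.
\end{proof}

\subsection{Labelling the faces}
If $A$ is local and $\chi=0$ in $k$, then $\tau=0$ and ii) applies. This is
the case when $d$ is odd, and for $A_d$ in characteristic $2$. For iii) and iv)
we may therefore assume that $\operatorname{char}k\neq2$, that $d$ is even and
that $\chi\neq0$.

Let $B=k[t][x]/(x^2-t)$. It is a Frobenius algebra over $k[t]$ with $\int1=0$
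and $\int x=1$, and its Cardy map is $a\mapsto2xa$. Define
\[
\nabla:B\to B\otimes_{k[t]}B,\qquad
\nabla(a)=2(ax\otimes x+ta\otimes1).
\]
Let $\cL(p)$ be the direct sum, over all words, of the tensor products over
$k[t]$ of one copy of $B$ for each face. It has a $k[t]$-basis of words whose
faces are labelled by $1$ or $x$. Deleting an arc either merges two faces or
splits one face into two. Let $d_{i,a}$ multiply the labels in the first case
and apply $\nabla$ in the second, and define $\del$ by \eqref{diff}.

We define $\lambda:\tS_g(p)\to\cL(p)$ by keeping the word. A region of genus
$\gamma_R$ with $r$ faces is labelled by the element of $B^{\otimes r}$
obtained from $(4t)^{\gamma_R}$ by applying $\nabla$ repeatedly.

\begin{lem}\label{Lacyclic}
The module $\cL(p)$ is a complex, $\lambda$ is a chain map, and
$\cL(p)[t^{-1}]$ has no homology in positive degrees.
\end{lem}

\begin{proof}
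All three claims can be checked after inverting $t$ and adjoining $\sqrt t$.
Then $B$ has a basis of orthogonal idempotents $q_\pm=\frac12(1\pm x/\sqrt t)$,
and $\nabla q_\pm=4t\,q_\pm\otimes q_\pm$. So the complex has a basis of words
with faces in two colours. Rescale a coloured word of genus $\gamma$ by
$(4t)^{-\gamma}$. Call an arc a \emph{wall} if its two sides have different
colours. In the rescaled basis, $d_{i,a}$ is zero if $i_a$ is a wall, and
otherwise it just deletes the arc. Hence $\del^2=0$. The map $\lambda$ sends a
diagram to $(4t)^g$ times the sum over all colourings of its regions, and so it
is a chain map.

The differential does not change the walls. The words without walls span two
copies of $\cR(p)$, to which Lemma \ref{Racyclic} applies. The other words span
a direct sum of subcomplexes, according to the least input $i$ at which there
is a wall. For such a word, consider the colour of the outer angle at $i$.
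Along the output, the colour changes exactly when one crosses a wall. So the
first position at the output which has this colour is either at the very front
or directly after the first wall. Let $s$ add an arc which is the first one at
$i$, ends in this position, and has this colour on both sides.

Deleting an arc which is not a wall changes neither the colour of the outer
angle at $i$ nor the description of this position. Also $m_i\geq1$, since the
only arc at a univalent vertex is never a wall. Therefore
$d_{i,0}s=\mathrm{id}$ and $d_{i,a+1}s=sd_{i,a}$, and $s$ commutes with the
deletions at the other inputs. Thus $(-1)^{m_1+\dots+m_{i-1}}s$ is a
contraction.
\end{proof}

\begin{lem}\label{divide}
Let $z\in\tS_g(p)$ be a cycle of degree $n$. If $n=2g-1$, then $\lambda(z)$ is
a boundary in $\cL(p)$. If $n=2g$, then
\[
t\,\lambda(z)=\del y_0+t\,\del y_1,
\]
where $y_1\in\cL(p)$ and $y_0$ is a $k$-linear combination of words of degree
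$2g+1$ all of whose faces are labelled by $x$.
\end{lem}

\begin{proof}
Give $x$ weight $1$, give $t$ weight $2$, and give a word of genus $\gamma$
weight $2\gamma$. The differential preserves the weight, and $\lambda(z)$ has
weight $2g$. By Lemma \ref{Lacyclic}, $\lambda(z)=\del y$ for some
$y\in\cL(p)[t^{-1}]$ of degree $n+1$ and weight $2g$. Consider a term of $y$
which is $t^j$ times a labelled word of genus $\gamma$. By \eqref{faces},
\[
2g=2j+2\gamma+\#\{\text{labels }x\}\leq 2j+n+2,
\]
with equality only if all labels are $x$. For $n=2g-1$ this forces $j\geq0$.
For $n=2g$ it forces $j\geq-1$, and $j=-1$ occurs only if all labels are $x$.
\end{proof}

We let $\cL$ act in two situations. In the first, the algebra is $B$ itself and
$\phi:B\to B$ is the identity. In the second, $A$ is local with $d$ even and
$\chi\neq0$. Let $\omega$ be the generator of $J^\perp$ with $\int\omega=1$. It
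is central and has square zero, and it is a cycle because
$\tau(1)=\chi\omega$. After extending the field, define $\phi:B\to A$ by
$\phi(t)=0$ and $\phi(x)=\sqrt{\chi/2}\;\omega$. For $A=A_d$ this is reduction
modulo $t$. In both situations
\begin{equation}\label{compat}
\int a\,\phi(b)\,\tau(a')=\sum\int a\,\phi(b')\cdot\int a'\phi(b''),
\qquad\text{where }\nabla b=\sum b'\otimes b''.
\end{equation}
For $B$ this follows from the Casimir element $1\otimes x+x\otimes1$. For $A$
it follows from Lemma \ref{regions}.

Define $Y$ on a labelled word as in \S\ref{corsec}, giving a face with product
$z$ and label $b$ the weight $\int z\,\phi(b)$.

\begin{lem}\label{Laction}
In both situations $Y$ is a chain map on $\cL(p)$, and $Y\circ\lambda$ is the
action of $\tS_g(p)$.
\end{lem}

\begin{proof}
For $B$ all identities can be checked over the field $k(t)$. Given a labelled
word, attach to each face a new input with a single arc, and fill all faces
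with discs. Evaluate this diagram with the co-cycles $\phi(b)\in C^0$ in the
new inputs. The result is $Y$ of the labelled word. Its boundary is obtained by
deleting the original arcs, because $Y$ is a chain map on diagrams. If two
faces merge, the central labels are multiplied. If a face splits, an annulus
appears, and by \eqref{compat} its weight is that of two faces labelled by
$\nabla b$. This proves the first claim.

Equation \eqref{compat} also shows that the handle element is the image under
$\phi$ of the product of the two factors of $\nabla1$, which is $4t$. Repeated
use of \eqref{compat} then identifies \eqref{weight} with the weight of the
labels prescribed by $\lambda$.
\end{proof}

Lemmas \ref{divide} and \ref{Laction} show that cycles of degree $2g-1$ act by
zero for a local algebra. This proves Theorem \ref{thmB} iii).

\subsection{Degree $2g$ for the algebras $A_d$}
Here $d$ is even and $\operatorname{char}k\neq2$, so that the grading causes no
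signs and we may identify $A_d$ with $B/t$.

\begin{lem}\label{allx}
Let $y$ be a word of odd degree with all faces labelled by $x$, and let
$f_1,\dots,f_p$ be co-cycles from the list \eqref{basis}. Then
$Y(y)(f_1,\dots,f_p)=0$ in $C^*(A_d,A_d)$.
\end{lem}

\begin{proof}
A face with product $z$ has weight $\int zx=\eps(z)$. So the result is zero if
some $f_i$ takes values in $kx$. Otherwise $f_i=u^{N_i}$ with all $N_i$ even.
Then $Y(y)(f_1,\dots,f_p)=\kappa\,xu^N$ for some $\kappa\in k$, where
$N=\sum N_i-\deg y$ is odd. (If $N<0$ there is nothing to prove.)

For a co-chain $f$ with $N$ arguments put
\[
(\iota f)(a_1,\dots,a_{N-1})=
\sum_{r=0}^{N-1}(-1)^rf(a_1,\dots,a_r,x,a_{r+1},\dots,a_{N-1}).
\]
Then $\iota(au^N)$ is $au^{N-1}$ for odd $N$ and zero for even $N$. In
$\iota\,Y(y)(f_1,\dots,f_p)$ the additional letter runs through all positions
in all blocks. By the sign rule \eqref{sign}, the terms in which its block
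belongs to the input $i$ add up to $\pm Y(y)(f_1,\dots,\iota f_i,\dots,f_p)$.
This is zero, since $\iota f_i=0$. Hence $\kappa\,xu^{N-1}=0$, and $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} iv)]
Let $z$ be a cycle of degree $2g$, and let $f=(f_1,\dots,f_p)$ be taken from
\eqref{basis}. Regard the $f_i$ as $k[t]$-linear co-chains of $B$, and write
$Y_B$ for the action on these. Formula \eqref{delta} holds for $B$ too. It
gives $\delta x=0$, $\delta u^{2j}=0$ and
$\delta(xu^{2j+1})=2t\,u^{2j+2}$.

Take $y_0$ and $y_1$ as in Lemma \ref{divide}. By Lemma \ref{allx}, the value
of $Y_B(y_0)$ on any tuple from \eqref{basis} is divisible by $t$. Thus
$Y_B(y_0)(f)=t\psi$ for some co-chain $\psi$, and each
$Y_B(y_0)(f_1,\dots,\delta f_i,\dots,f_p)$ is divisible by $t^2$. By Lemma
\ref{Laction},
\[
t\,Y_B(z)(f)\equiv\pm t\,\delta\psi+t\,Y_B(\del y_1)(f)\pmod{t^2}.
\]
Divide by $t$ and set $t=0$. The $f_i$ become co-cycles, so both terms on the
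right become co-boundaries. Hence $Y(z)(f)$ is a co-boundary.
\end{proof}

This completes the proof of Theorem \ref{thmB}. Together with \S\ref{Adsec} it
proves Theorem \ref{thmC}.

\subsection{Application to string topology}
We now prove the Corollary. By \cite{EK}, the complex $\cS_g(p)$ computes the
homology of the harmonic compactification of $\M_{g,p+1}$, and $\pi$
corresponds to the inclusion. The class $\pi(\zeta_g)$ acts non-trivially over
$\Q$, so it has infinite order.

Let $M$ be closed, simply connected and of positive dimension. By \cite{LS} it
has a finite-dimensional commutative Frobenius model $A$ over $\Q$ with
$A^0=\Q$. Up to regrading, $HH^*(A,A)$ is $H_*(LM;\Q)$, and the string
operations of \cite[\S6.6]{WW} are the operations considered here. The algebra
$A$ is local, and its superdimension is $\chi(M)$. So Theorem \ref{thmB} iii)
applies, and ii) applies if $\chi(M)=0$. For $M=S^d$ we can take $A=A_d$ and
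use Theorem \ref{thmC}.\qed

\section{Concluding remarks}

The main question left open is whether classes of degree $2g-1$ or $2g$ can act
non-trivially when $\tau\neq0$. For local algebras in characteristic different
from $2$ only the degree $2g$ is in doubt. By Lemma \ref{divide} it is governed
by the words all of whose faces are labelled by $x$. We dealt with these for
$A_d$ by using the deformation $B$ of the algebra itself, and this argument
does not extend to a general algebra.

Since $G_gh=\del c_g$, the class $\zeta_g$ dies when a single handle is added.
It is thus unstable, in accordance with \cite{T}. We were led to its degree by
the cohomology of the configuration space of $2g+2$ points on a surface of
genus $g$ \cite{BC}, and for $g=1$ by Getzler's relation \cite{Ge}. We have not
proved a comparison with either. Nor do we claim that $2g+2$ is the least
number of inputs for which the action is non-trivial.

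Finally, the Corollary concerns the algebraically defined string operations.
They are expected to agree rationally with the geometric ones of \cite{Go,Bi},
and we have not shown this. The classes $\zeta_g$, with the values of
Proposition \ref{values}, provide a test for this expectation in every genus.

\end{document}
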